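# Absence of the field-induced metal and of magnetization jumps in bipartite Kondo insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled symmetric periodic Anderson model in a magnetic field is studied on the Bethe lattice of infinite coordination, without approximation. It is proved for every repulsion $U>0$ and every field that the ground state is not a metal: its density of states satisfies $\int\rho(dE)/|E|<\infty$. Wherever there is transverse antiferromagnetic order, the spectrum has a gap. When the field acts only on the f-electrons, this order is present for all $h>2V^2/W$, where $V$ is the mixing and $W$ the half bandwidth. The uniform and staggered magnetizations are continuous in the field, so that no transition is of first order.

---

A Kondo insulator owes its small gap to the mixing of a conduction band with correlated f-levels. Laboratory fields reach the scale of this gap, and YbB$_{12}$ becomes metallic near 50 T, with a steep rise of the magnetization [1]. It is natural to ask whether the simplest model of these materials, the symmetric periodic Anderson model (PAM), behaves in this way.

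Saso and Itoh [2] studied the PAM in infinite dimensions by exact diagonalization, with magnetic order suppressed. They found a first-order insulator-to-metal transition and left open whether the jump is a finite-size effect. In the paramagnetic state, second-order perturbation theory later gave a jump [3], and the local moment approach a continuous transition [4]. Mean-field and Monte Carlo studies in two dimensions found a transverse antiferromagnet instead [5,6], and Ref. [6] argued that nesting keeps it stable up to saturation. Monte Carlo calculations in infinite dimensions support this picture, but could not resolve the ground state at high fields [7].

Much less has been proved. Kopietz [8] derived the order of the infinite-dimensional Hubbard model at small $U$ from a Ward identity, assuming a Fermi liquid and the validity of perturbation theory. The existence of dynamical mean-field solutions is known for a perturbative impurity solver [9]. For the Hubbard model in finite dimensions, a charge gap and Néel order were recently obtained at strong coupling [10]. Rayudu, Misawa, Zhao and Takahashi [11] proved a Lee-Yang theorem for fermions, which excludes transitions in a *nonzero* staggered field. Here we extend their theorem to retarded baths and derive from it estimates that survive when the staggered field and the temperature go to zero. This settles the existence of the metal and the order of the transition at every coupling.

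We consider the Hamiltonian

$$
\begin{aligned}
H={}&\frac{t}{\sqrt z}\sum_{\langle ij\rangle}(c_i^\dagger c_j+{\rm h.c.})+V\sum_i(f_i^\dagger c_i+{\rm h.c.})+U\sum_i(n_{fi\uparrow}-\tfrac12)(n_{fi\downarrow}-\tfrac12)\\
&-h\sum_i(f_i^\dagger\sigma_3f_i+\gamma\,c_i^\dagger\sigma_3c_i)-b\sum_i\epsilon_i(f_i^\dagger\sigma_1f_i-c_i^\dagger\sigma_1c_i).
\end{aligned}\tag{1}
$$

Here $c_i,f_i$ are spinors, $\epsilon_i=\pm1$ labels the sublattices, and $|\gamma|\le1$ is the ratio of the g factors. The lattice is a bipartite $z$-regular graph. We send its girth to infinity and then let $z\to\infty$, which gives the semicircular band with $W=2t$. Ref. [2] treats $\gamma=0$.

The staggered field $b$ selects the state. By the ground state we mean the limit $T\to0$ followed by $b\to0+$, and statements on its spectra hold for every limit point. Let $m$ and $m_s$ be the moments per site conjugate to $h$ and $b$, and let $\rho_c,\rho_f$ be the spin-averaged local spectral measures. For all $U>0$, $V\ne0$ and $t>0$ we prove the following.

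**(I)** For $T,b>0$ the dynamical mean-field equation, Eq. (11) below, has exactly one solution aligned with $b$. It is the $z\to\infty$ limit of (1).

**(II)** For $0<T,b\le1$ and $\alpha=c,f$,
$$\int\frac{\tanh(E/2T)}{E}\,\rho_\alpha(dE)\le C.\tag{2}$$
Hence the ground state has $\int\rho_\alpha(dE)/|E|<\infty$ at every $h$.

**(III)** If the ground state has $m_s(h)>0$, then $\rho_c$ and $\rho_f$ vanish in an interval around $E=0$.

**(IV)** For $\gamma=0$, $m_s(h)>0$ whenever $h>2V^2/W$.

**(V)** The ground-state curves $m(h)$ and $m_s(h)$ are continuous.

Positive constants $c,C$ may change from line to line. They depend on $U,V,t$, on a bound for $|h|$ and on the frequency cutoffs in use, but never on $T,b\in(0,1]$.

We first set up the functional integral. Multiply by $\sigma_3$ every spinor on which the staggered field is negative. Hopping and mixing then become proportional to $\sigma_3$, and the staggered field is $-b\sigma_1$ on every orbital. We allow any invertible bare inverse propagator $\mathcal D=-\partial_\tau+B$ on finitely many orbitals, where $B$ is a bounded operator on antiperiodic $L^2$ functions of $\tau\in[0,1/T]$. Let $\mathcal G$ be the full Green's function. For $\Gamma=\sigma_1$ or $\pm\sigma_2$, put
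$$M=\Gamma\mathcal D,\qquad A=M^{-1},\qquad g=\mathcal G\Gamma .$$
We write Re for the Hermitian part, so that ${\rm Re}\,M={\rm Re}\,\Gamma B$.

Take modes $v_1,\dots,v_k$, each an $L^2$ function or a delta function in time, and add $\sum Z_{ij}v_iv_j^\dagger$ to $M$. Since $\det\Gamma=-1$, the partition function, divided by its value at $U=0$, $Z=0$, is
$$
\Xi(Z)=\sum_n\frac{U^n}{n!}\int dx_1\cdots dx_n\,
\det\begin{pmatrix}1+ZA_{vv}&ZA_{vx}\\A_{xv}&A_{xx}\end{pmatrix}.\tag{3}
$$
Each $x$ is an f-orbital and a time, and carries both spins. Equal-time values are symmetrized. We write $\Xi=\Xi(0)$. The ratio $\Xi(Z)/\Xi=1+{\rm tr}\,Zg_{vv}+\cdots$ is a combination of the minors of $Z$, whose coefficients are the correlation functions of the modes $v_i$.

The kernel of $A$ is $-\frac12{\rm sgn}(\tau-\tau')\Gamma$ plus a Gram kernel. The minors of the first term are expectation values of operators of norm at most 1. By Laplace expansion and Gram's inequality, the determinants in (3) grow at most exponentially in $n$. The series therefore converges and is holomorphic in $B$.

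The form of the Lee-Yang theorem that we need is as follows.

**(A)** *If ${\rm Re}\,M\ge\varepsilon>0$, then $\Xi\neq0$, ${\rm Re}\langle v,gv\rangle>0$ for $v\ne0$, and*
$${\rm Re}\,g\ge g^\dagger({\rm Re}\,M)\,g.\tag{4}$$
*If ${\rm Re}\,M\ge0$ and $\Xi\ne0$, then $\Xi(Z)\neq0$ for ${\rm Re}\,Z>0$.*

The proof follows the method of Lieb and Sokal [12]. Discretize time with step $\Delta$. Add $\delta>0$ to the resulting matrix $A$, which has ${\rm Re}\,A\ge0$. Then $p(y)=\det[1+(Z\oplus{\rm diag}\,y)(A+\delta)]$ has no zero with ${\rm Re}\,Z\ge0$ and all ${\rm Re}\,y_{x\sigma}\ge0$. The Riemann sum for (3) is
$$\prod_x(1+U\Delta\,\partial_{x\uparrow}\partial_{x\downarrow})\,p\,\Big|_{y=0}.$$
Each factor preserves the absence of zeros. Otherwise, at a new zero, the quadratic $s\mapsto p(y_{x\uparrow}+s,y_{x\downarrow}+s)$ would have two roots in the open left half-plane with product $-U\Delta$, which is impossible.

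Now let $\delta,\Delta\to0$ and apply Hurwitz's theorem, in $M$ or in $Z$. The limits do not vanish identically: $\Xi>0$ for isolated atoms, $B=\Gamma$, and in the second case $\Xi(0)\neq0$. This proves both claims on zeros.

To obtain (4), border $M$ by one noninteracting mode with column $v$, row $w^\dagger$ and diagonal entry $\lambda$. The partition function is multiplied by $\lambda-\langle w,gv\rangle$. Choose $w=2({\rm Re}\,M)gv-v$. The bordered operator has positive Hermitian part when ${\rm Re}\,\lambda>\langle gv,({\rm Re}\,M)gv\rangle$, so by the same argument the factor has no zero there. This is (4). Finally, ${\rm Re}\langle v,gv\rangle$ is a nonnegative pluriharmonic function of $M$. It is positive at $B=\Gamma$, where $g$ is injective, and hence everywhere. This proves (A).

Unless stated otherwise we now take $\Gamma=\sigma_2$, the direction perpendicular to both fields. Call $M$ *regular* if it is anti-Hermitian and $\Xi\ne0$. Then $g$ is anti-Hermitian, by (4) with $\Gamma=\pm\sigma_2$ and continuity. So the response $\mathcal L[Y]=\partial_sg(M+sY)|_{s=0}$ is Hermitian for Hermitian $Y$. Differentiating (4) gives
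$$\mathcal L[Y]\ge g^\dagger Yg\qquad(Y\ge0).\tag{5}$$
This is related to the mass inequalities of QCD [13] and to the Rayleigh inequalities for stable polynomials [14]. Being a second derivative of the free energy, $\mathcal L$ is symmetric with respect to the trace.

Suppose that $\mathcal D$ is diagonal in the Matsubara frequency $\omega$, and that its interorbital part is a real symmetric matrix times $\sigma_3$. Suppose also that on each orbital $\alpha$ it equals
$$\hat X=iX_0+X_1\sigma_1+X_3\sigma_3,\qquad X=X_\alpha(\omega)\in\mathbb R^3,\qquad\inf X_1>0 .$$
Then $M$ is regular, by (A) with $\Gamma=\sigma_1$. Transposing $\mathcal D(\omega)$ transposes $\mathcal G(\omega)$. Hence $\mathcal G_{\alpha\alpha}=\hat G_\alpha^\dagger$ with a real vector $G_\alpha(\omega)$. For the same reason, if $p_\alpha(\omega)$ is a bounded scalar function, the diagonal blocks of $\mathcal L[p]$ are scalars $(\mathcal Kp)_\alpha(\omega)$. By (5), $\mathcal K$ is a symmetric matrix in $(\alpha,\omega)$ with nonnegative entries, and
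$$G_1=\mathcal KX_1,\qquad|\delta G|\le\mathcal K|\delta X|.\tag{6}$$
The first relation is the Ward identity for rotations about axis 3. The second holds because a real variation has $-|\delta X|\le i\,\delta M\le|\delta X|$.

Write $X^{-1}=X/|X|^2$. For a single orbital the self-energy vector is $\Sigma=G^{-1}-X$. Its response $g^{\dagger-1}\mathcal L[Y]g^{-1}-Y$ is positive by (5), and rotations about axis 1 are also available. So there is a positive linear map $k$ with
$$\Sigma_1=kX_1,\qquad\Sigma_3=kX_3,\qquad|\delta\Sigma|\le k|\delta X|.\tag{7}$$

Gauge invariance gives one more inequality. If $p$ is bounded above and away from zero, then, with both sides understood for all $\alpha$ and $\omega\ne\omega'$,
$$
\frac{|X_\alpha(\omega)-X_\alpha(\omega')|^2}{|\omega-\omega'|^2}\le p_\alpha(\omega)p_\alpha(\omega')
\ \Longrightarrow\
\frac{|G_\alpha(\omega)-G_\alpha(\omega')|^2}{|\omega-\omega'|^2}\le(\mathcal Kp)_\alpha(\omega)\,(\mathcal Kp)_\alpha(\omega').\tag{8}
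$$
Indeed, for $\vartheta=e^{i\nu\tau}$ with bosonic $\nu$ we have $[\vartheta,g]=\mathcal L\big[[\vartheta,M]\big]$. The hypothesis says that $\|p^{-1/2}[\vartheta,M]p^{-1/2}\|\le|\nu|$. Now compress $Y\mapsto\mathcal L[p^{1/2}Yp^{1/2}]$ to one orbital and two frequencies, and multiply on both sides by $(\mathcal Kp)^{-1/2}$. The result is a positive unital map, and such a map has norm 1 by the Russo-Dye theorem [15].

We shall use the hyperbolic metric $|dX|/X_1$ on the half-space $X_1>0$, as is done for noninteracting self-consistent equations [16]. Its distance obeys
$$2\sinh\tfrac12d(X,X')=|X-X'|/\sqrt{X_1X_1'}.\tag{9}$$
Inversion, dilations, translations along axes 0 and 3, and the reflection $R={\rm diag}(1,1,-1)$ are isometries. The triangle and Schwarz inequalities give
$$d(X+S,X'+S')\le\max\{d(X,X'),d(S,S')\}.\tag{10}$$
Equality at a nonzero value requires that the two distances agree, that $X-X'$ and $S-S'$ point the same way, and that $X_1'/X_1=S_1'/S_1$. Integrating (6) along geodesics shows that $X\mapsto G$ does not increase $\sup d$.

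We now turn to infinite dimensions [17]. Put $a_f=(\omega,b,h)$ and $a_c=(\omega,b,\gamma h)$, and abbreviate $G=G_c$, $X=X_c$. The impurity problem consists of one c- and one f-orbital, with $X_f=a_f$ and
$$X=a_c+t^2RG.\tag{11}$$
A solution is called aligned if $G$ is real and bounded and $G_1\ge0$. Eliminating the c-orbital leaves a single orbital with $\tilde X=a_f+V^2RX^{-1}$. With $Q=a_f+\Sigma$ we have
$$G_f^{-1}=Q+V^2RX^{-1},\qquad G^{-1}=X+S,\qquad S=V^2RQ^{-1},\tag{12}$$
$$V^2\sigma_3\mathcal G_{ff}\sigma_3=\hat X\mathcal G_{cc}\hat X-\hat X.\tag{13}$$

Equation (4) with $\Gamma=\sigma_1$ gives $G_1\ge X_1|G|^2$, so $|G|\le1/b$ and $b+t^2G_1\ge(b^2+t^2)G_1$. One iteration of (11) therefore contracts the supremum of (9) by the factor $t^2/(t^2+b^2)$. Thus there is exactly one aligned solution, and it has $|G|\le1/t$. The linearized map contracts by the same factor, so the solution is real analytic in $t$ and $h$ and continuous in $U\ge0$.

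To identify it with the lattice model, let $t$ be complex. By (4), the local Green's functions are holomorphic and bounded by $2/b$ for $|{\rm Im}\,t|<b/(2\sqrt z)$. On finite trees of degree at most $z$ the same holds for $|{\rm Im}\,t|<b/4$. The coefficient of $t^n$ involves only sites within distance $n$. By Vitali's theorem the large-girth limit exists and equals the limit of trees, so it is bounded in the wider strip.

Integrating out the branches at a site produces the term $t^2RG$, while terms with $2l$ c-fields carry the factor $z^{1-l}$. Hence each Taylor coefficient in $t$ tends to that of the solution of (11) as $z\to\infty$. A second use of Vitali's theorem proves (I).

The iterates starting from $G=0$ come from Hamiltonians with finitely many bath levels. The solution inherits three properties from them. First, all *local correlations*, by which we mean those of the four modes $f_\sigma(\tau),f_\sigma(0)$, are bounded by 1. Second, $\mathcal G$ has a spectral representation with bounded second moment. In particular $G_{\alpha0}=\omega\int\rho_\alpha(dE)/(\omega^2+E^2)$, while $G_{\alpha1}$ and $G_{\alpha3}$ are even and $O(\omega^{-2})$. Third, the equation of motion gives, uniformly at large $|\omega|$,
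$$\Sigma(\omega)=\tfrac12U\mathbf n+O(1/|\omega|),\qquad\mathbf n=2T\sum_\omega G_f=(0,n_1,n_3),\tag{14}$$
where $\mathbf n$ is the f-moment.

The central estimate says that, for $U>0$, a fixed fraction of any positive response appears at high frequencies. Write $g=A-A\mathcal TA$, where $\mathcal T$ has only an $ff$ block, and let ${\rm Tr}=T\sum_\omega{\rm tr}$. Let $Y\ge0$ be bounded and diagonal in frequency. Put $\mathcal R=\mathcal L[Y]$ and $r={\rm Tr}\,\mathcal R_{ff}$. With a dot for the derivative along $Y$,
$$\dot{\mathcal T}=M^\dagger\mathcal RM+Y-YgM-MgY.\tag{15}$$
Fix a nonzero smooth function $0\le\chi\le1$ supported in $[1,2]$.

**(B)** *Let $M$ be regular and diagonal in frequency, with one f-orbital and with local correlations bounded by 2. Then their derivatives along $Y$ are bounded by $Cr$. For sufficiently large $\Omega$, the function $\theta={\rm tr}\,\dot{\mathcal T}$ satisfies*
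$$T\sum_\omega\chi(\omega/\Omega)\,\theta(\omega)\ge cr,\qquad T\sum_\omega\frac{\theta(\omega)}{1+\omega^2}\le Cr.\tag{16}$$

By summation it suffices to treat $Y=vv^\dagger$ with $v$ of a single frequency. Let $P(Z)=\Xi(Z)/\Xi$ for the four local modes. There is an absolute constant $\eta_0$ such that $|P-1|\le\frac12$ for $\|Z\|\le\eta_0$. On this ball,
$$\psi(Z)=\dot P/P=\langle v,g^Zv\rangle-\langle v,gv\rangle,$$
where $g^Z$ is the Green's function in the presence of $Z$. The last term is imaginary. By (A), $1+\lambda\langle v,g^Zv\rangle\neq0$ when ${\rm Re}\,\lambda>0$ and ${\rm Re}\,Z>0$. So ${\rm Re}\,\psi\ge0$ for ${\rm Re}\,Z>0$. Reversing $\Gamma$ gives ${\rm Re}\,\psi\le0$ for ${\rm Re}\,Z<0$.

For a matrix $0<N\le1$, the real part of $\psi(\eta_0\zeta N)=\sum_{n\ge1} e_n\zeta^n$ thus has the sign of ${\rm Re}\,\zeta$ in the unit disc. Such a function satisfies $|e_n|\le ne_1$, a consequence of $|\sin n\varphi|\le n|\sin\varphi|$ [18]. Here $e_1\le2\eta_0r$. Hence the polynomial $\dot P$ is bounded by $Cr$ on the open set $0<Z<\eta_0/2$ of Hermitian matrices, and so are its coefficients. This is the first claim.

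By the equation of motion, $\mathcal T$ is the Hartree term $U\,{\rm adj}\,g_{ff}(\tau,\tau)$ plus $U^2$ times local correlations. Therefore
$$\theta(\omega)=Ur+\int_0^{1/T}e^{i\omega\tau}\kappa(\tau)\,d\tau,\qquad|\kappa|\le CU^2r .$$
By Poisson summation, $T\sum_\omega\chi(\omega/\Omega)e^{i\omega\tau}$ has an $L^1$ norm bounded independently of $\Omega$ and $T$. So for large $\Omega$ the first sum in (16) is at least $(cU\Omega-CU^2)r$, with $c,C$ independent of $\Omega$. The second sum is bounded in the same way. This proves (B).

We apply (B) to the solution of (11). Put $K=t^2\mathcal K_{cc}$ and $u=\mathcal K_{cc}1+\mathcal K_{cf}1$. Given $\Omega_0\ge2$, take any sufficiently large $\Omega>\Omega_0$, and let $1_J$ be the indicator of $J=[\Omega,2\Omega]$. We claim that
$$c\le u\le C\,\mathcal K_{cf}1\le C'K1_J\qquad\text{for }|\omega|\le\Omega_0.\tag{17}$$
The first inequality follows from (5) and $\hat X\mathcal G_{cc}-V\sigma_3\mathcal G_{fc}=1$. For the others, let $Y$ project on the c-orbital at frequency $\omega$, so that ${\rm tr}\,\mathcal R_{\alpha\alpha}(\omega')=2\mathcal K_{c\alpha}(\omega,\omega')$. By (15), $\theta={\rm tr}(M^\dagger\mathcal RM)_{ff}\ge0$, and at $\omega'\neq\omega$
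$${\rm tr}\,\mathcal R_{cc}=\frac{V^2}{|X|^2}\,{\rm tr}\,\mathcal R_{ff}=\frac{V^2\theta}{|X|^2|\tilde X|^2}.$$
With the first bound in (16), this gives the last inequality. Since $|X|\ge|\omega'|$, it also bounds the part of ${\rm Tr}\,\mathcal R_{cc}$ with $|\omega'|>\Omega_0$ by $Cr$. For $|\omega'|\le\Omega_0$ the triangle inequality gives $V^2{\rm tr}\,\mathcal R_{cc}\le2\theta+2|a_f|^2{\rm tr}\,\mathcal R_{ff}$. The second bound in (16) then completes (17).

We first use this to bound the single-particle spectra. Equations (6) and (11) give
$$G_1=KG_1+bu.\tag{18}$$
Since $G_1>0$, the Schur test shows that $\|K\|\le1$ on $\ell^2$. The restriction $K_L$ to the finite set $L=\{|\omega|\le2\}$ has spectral radius below 1, because $bu>0$.

Let $D=|G(\omega)-G(\omega')|/|\omega-\omega'|$. By the spectral representation and $|G|\le1/t$, there is a constant $C_1\geq1$ with $1+t^2D\le C_1$ unless both frequencies are in $L$. Suppose that $D^2\le\phi(\omega)\phi(\omega')$ on $L\times L$, as is true for some large constant $\phi$. Then (8) applies with $p_f=C_1$ and $p_c=C_1+t^2\phi1_L$. It gives the same bound with $\phi$ replaced by $C_1u+K_L\phi$. Iterating, we obtain
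$$D^2\le\phi(\omega)\phi(\omega')\ \text{ on }L\times L,\qquad\phi=C_1(1-K_L)^{-1}u.\tag{19}$$

Let $w$ be the restriction of $K1_J$ to $L$. Testing $1-K\ge0$ on the vector $(1-K_L)^{-1}w+1_J$ gives
$$\langle w,(1-K_L)^{-1}w\rangle\le\langle1_J,1_J\rangle\le C/T .$$
Since $u\le Cw$ and all matrix entries are nonnegative, $\sum_Lu\phi\le C/T$. Also $\sum_Lu\le C\langle1_L,K1_J\rangle\le C/T$. As $K_L1\le t^2u$,
$$\sum_L\phi=C_1\sum_Lu+\sum_L(K_L1)\phi\le C/T.$$
Now $D(\omega,-\omega)=G_0/\omega$, so $T\sum_\omega G_0/\omega\le C$. This is (2) for $\rho_c$. Comparing (13) at $\pm\omega$ gives $|G_{f0}|\le C(|\omega|+|G_0|)$ on $L$, which proves (II).

Next we consider ordered states. By (6) and (17), $m_s\ge n_1\ge cT\sum_{|\omega|\le\Omega_0}G_1$ for every $\Omega_0$. Since $G_1=O(\omega^{-2})$, $m_s$ tends to zero exactly when $n_1$ does. Assume therefore that $n_1\ge\mu>0$, and let the constants depend on $\mu$.

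By (12) and (14), $G_1\ge V^2|G|^2Q_1/|Q|^2\ge c$ on $J$ if $\Omega$ is large. Then (17)–(19) give
$$G_1\ge c\ \text{ for }|\omega|\le\Omega_0,\qquad K_LG_1\le(1-c)G_1\ \text{ on }L,\qquad D\le C.\tag{20}$$
For the last bound, note that $(1-K_L)G_1\ge cu$ implies $\phi\le CG_1$. In this regime the impurity problem is analytic, uniformly in $T$ and $b$.

**(C)** *If $n_1\ge\mu$, the impurity Green's functions are holomorphic and bounded by $C$ under complex frequency-diagonal changes of $\hat X$ and $\hat a_f$ of norm at most $c$.*

Since $|X|\ge c$, it suffices to treat the single orbital with $\tilde X$. Its $M$ has a uniformly bounded inverse, and $\tilde X_1\ge c$ on $J$. First take $M+isN$ with $s$ real, $N$ Hermitian and frequency-diagonal, and $\|N\|\le1$. Follow $s$ from 0 as long as this operator is regular, the local correlations are at most 2, and $\|g\|$ has grown by at most 1.

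A rotation about axis 3 changes this operator by $\tilde X_1+O(s)$, and changes $g$ by some $g'$ with $\|g'\|\le\|g\|$. The Ward identity and the symmetry of $\mathcal L$ give ${\rm Tr}\,\mathcal R\tilde X_1\le|{\rm Tr}\,Yg'|+|s|r$. Equations (15) and (16) give $r\le C\,{\rm Tr}\,\mathcal R1_J+C\,{\rm Tr}\,Y1_J$. So for $|s|\le c$,
$$r\le C|{\rm Tr}\,Yg'|+C\,{\rm Tr}\,Y1_J .$$
For $Y$ of rank one this gives $\|\mathcal L[1]\|\le C$. For $Y=1$ it gives $r\le C$, because ${\rm Tr}\,g'=\langle f^\dagger\sigma_1f\rangle$ is a sum of two local correlations. Write $N=(N+1)-1$ and use (5) and (B). The $s$-derivatives of $g$ and of the local correlations are then bounded by $C$. Also $\partial_s\ln\Xi$ stays bounded at fixed $T$, since $\mathcal T$ does. The three conditions therefore persist for $|s|\le4\eta$, with a uniform $\eta>0$.

For a general frequency-diagonal perturbation $Z$ with $\|Z\|<\eta$ we use an analytic disc, as in the edge-of-the-wedge theorem:
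$$Z(\lambda)=Z+2\eta\lambda+\lambda^2{\rm Re}\,Z .$$
On $|\lambda|=1$ its Hermitian part is $2\,{\rm Re}\,\lambda\,(\eta+{\rm Re}\,\lambda\,{\rm Re}\,Z)$, which is definite or zero. So the partition function of $M+Z(\lambda)$ has no zero on the circle, by (A) and the preceding paragraph. For $Z=0$ it has none in the disc. Deforming $Z$ to zero and using the argument principle, we find that it is nonzero at $M+Z$.

Finally, a further rank-one perturbation multiplies the partition function by $1+\lambda\langle v,gw\rangle$. Hence $\|g\|\le2/\eta$ for $\|Z\|<\eta/2$. This proves (C).

To obtain the gap, shift the frequency by a small complex $\zeta$. Consider the impurity problem with $a_\alpha(\omega+\zeta)$, and with $G$ in (11) replaced by $G(\omega+\zeta)$ outside $L$ and by an unknown $y(\omega)$ on $L$. Outside $L$ the continuation exists by the spectral representation. We require that the output on $L$ equal $y$.

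At $\zeta=0$ a solution is $y=G$. By (6) and (20), the linearized map contracts there by $1-c$ in the norm $\max|\delta y|/G_1$. By (C) and the implicit function theorem, there is a locally unique, bounded, holomorphic solution $y_\zeta$ for $|\zeta|<c$, with uniform constants.

For $\zeta\in2\pi T\mathbb Z$, the sequence $G(\omega+\zeta)$ is a solution by gauge invariance. It lies within $C|\zeta|$ of $G$ by (20), so $G(\pi T+\zeta)=y_\zeta(\pi T)$. By Montel's theorem, the ground-state $G(\omega)$ extends holomorphically to a disc around $\omega=0$. By (13), so does $G_f$. This proves (III).

We next show that a strong field enforces the order. Let $\gamma=0$ and $h>V^2/t$. The 3-component of (12) gives $|G_3|/|G|^2\le|S|=V^2/|Q|$. Also $|X|\ge t^2|G|$, and therefore
$$\tilde X_3\ge h-\frac{V^4}{t^2q},\qquad q=\min_\omega|Q| .$$
If $q\ge V^4/(t^2h)$, then $\tilde X_3\ge0$. Equation (7) then gives $\Sigma_3\ge0$, and so $q\ge h$. Thus $q$ cannot lie between $V^4/(t^2h)$ and $h$. At fixed $T,b>0$ it is continuous in $U$, and it is at least $h$ at $U=0$. Hence $q\ge h$ and $|S|<t$ for every $U$.

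For $|\omega|+b\le t/2$, Eqs. (11) and (12) now give
$$\big(|G|^{-1}-t^2|G|\big)^2+4t^2G_3^2/|G|^2=|a_c+S|^2\le\tfrac94t^2 .$$
This implies $|G|\ge1/(2t)$ and $G_0^2+G_1^2\ge7/(64t^2)$. If $m_s(h)=0$, then $G_1=0$ in the ground state, so $\int d\omega\,G_0/\omega$ diverges. This contradicts (II) and proves (IV).

We come to the order of the transition. On any finite bipartite lattice $X_1=b$, so (6) gives $\mathcal K1=G_1/b$ and
$$|\partial_hm|,\ |\partial_hm_s|,\ |\partial_bm_s|\le m_s/b.\tag{21}$$
The free energy per site $F$ is concave and uniformly Lipschitz in $(h,b,T)$. Concavity and the Lipschitz bounds (21) therefore survive the limits of infinite size, $z\to\infty$ and $T\to0$. The ground-state moments are $m(h)=-\partial_hF(h,0)$ and $m_s(h)=\inf_{b>0}m_s(h,b)$.

If $m$ jumps by $\Delta m$ at $h$, then
$$b\,\Delta m\le2F(h,0)-F(h+b,0)-F(h-b,0)\le(2+e)\,b\,m_s(h,b).$$
Here we used $0\le F(h',0)-F(h',b)\le b\,m_s(h',b)$, and bounded the second difference of $F(\cdot,b)$ by (21). Letting $b\to0$ gives
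$$\Delta m\le(2+e)\,m_s(h).\tag{22}$$
So $m$ is continuous wherever $m_s=0$. The same is true of $m_s$, which is nonnegative and upper semicontinuous.

It remains to exclude jumps at fields with $m_s>0$. For this we show that two different ordered states cannot coexist.

**(D)** *Take two sequences of solutions with common $T_j,b_j\to0$, with fields tending to the same $h_0$, and with $n_1\ge\mu$. Along any subsequence on which both converge, their limits coincide.*

By (20) and the decay at large $|\omega|$, convergent subsequences exist and $G$ converges uniformly. Distinguish the two limits by a prime. They satisfy (11), (12) and (14) with $b=0$. Put $\ell(\omega)=d(G,G')=d(X,X')$ and $\ell^*=\sup\ell$. At large $|\omega|$ we have $Q_1,Q_1'>0$. There (10) and its equality condition, applied to $G^{-1}=X+S$, give
$$\ell(\omega)\le d(Q,Q')\to d(\mathbf n,\mathbf n')\qquad(|\omega|\to\infty).\tag{23}$$
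Hence $\ell^*$ is finite. Suppose that $\ell^*>0$.

Let $X^s(\omega)$, $0\le s\le1$, be the geodesic from $X$ to $X'$. Consider the impurity problem at temperature $T_j$ with $X_c=X^s+(0,b_j,0)$ and $X_f=(\omega,b_j,h_0)$. By (C), its Green's functions at $s=0$ and $s=1$ tend to the two limits. Equations (6) and (7) then give $d(G_f,G_f')\le\ell^*$ and, at large $|\omega|$, $d(Q,Q')\le\ell^*$.

We claim that $d(G_f,G'_f)<\ell^*$ at every large $|\omega|$. Otherwise equality holds in (10) for the first sum in (12), and hence also for the second. The conditions on the 1-components give
$$|G|=|G'|,\qquad|X|/|S|=|X'|/|S'| .$$
The condition on directions says that $G-G'$ and $R(G-G')$ point the same way, so $G_3=G_3'$. At fixed $|G|$ and $G_3$,
$$|X|^2={\rm const}+2t^2\omega G_0,\qquad|S|^2={\rm const}-2(|G|^{-2}-t^2)\,\omega G_0,$$
where $|G|^{-2}-t^2=S_1/G_1>0$. So $|X|/|S|$ is strictly monotonic in $G_0$. This forces $G=G'$, contradicting $\ell(\omega)=\ell^*>0$.

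Integrating over $\omega$ and using (9) and the Schwarz inequality, we find $d(\mathbf n,\mathbf n')<\ell^*$. By (23), there are $\varepsilon>0$ and $\Omega_0$ such that $\ell\le\ell^*-\varepsilon$ for $|\omega|\ge\Omega_0$. Choose $J$ for this $\Omega_0$. Along the path, (6) gives
$$|\partial_sG^s|\le\ell^*G_1^s-\varepsilon\,\mathcal K^s_{cc}(X_1^s1_J).$$
By (17), (20) and (C), there is a fixed $s_0>0$ such that the subtracted term is at least $cG_1^s$ for $|\omega|\le\Omega_0$, $s\le s_0$ and large $j$. Thus $\ell\le\ell^*-cs_0$ for $|\omega|\le\Omega_0$ as well. This contradicts the definition of $\ell^*$ and proves (D).

Now let $m_s(h_0)>0$ and $h_j\to h_0$. Choose $b_j$, and then $T_j$, so small that $m_s$ at $h_0$ and at $h_j$ is within $1/j$ of its ground-state value. For some $\mu>0$ the solutions at $h_0$ have $n_1\ge2\mu$ for large $j$. Suppose that $|\mathbf n(h_j)-\mathbf n(h_0)|>\mu$ infinitely often. By continuity at $T_j,b_j>0$, there are intermediate fields at which the difference is exactly $\mu$, contrary to (D).

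So (D) applies to $h_j$ and $h_0$, and $m_s(h_j)\to m_s(h_0)$. Applying it to two sequences of differentiability points of $F(h,0)$, one on each side of $h_0$, gives $m(h_0+)=m(h_0-)$ in the same way. This proves (V).

These results can be compared with Ref. [2] and with experiment. On the bipartite lattice, neither the paramagnetic metal nor the jump of Refs. [2,3] belongs to the true ground state. If the zero-field state is paramagnetic and $\gamma=0$, the order sets in continuously at a field $h_c\le2V^2/W$. The metallization of YbB$_{12}$ must therefore involve features absent from the present model, such as frustration, electron-hole asymmetry or orbital degeneracy.

The paramagnetic equations of Ref. [2] were intended to mimic frustration, and we do not determine the order of their transition. Nor do we prove a hard gap where $m_s=0$, or decide for which parameters the zero-field state is paramagnetic.

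Finally, part of the argument holds in every dimension. The derivation of (22) applies to any bipartite lattice, so a magnetization jump without transverse order is always impossible. Moreover, (8) with $p=1$ gives $G_{\alpha0}/\omega\le G_{\alpha1}/b$, that is,
$$\frac{m_s}{b}\ge\int\frac{\tanh(E/2T)}{E}\,(\rho_c+\rho_f)(dE).\tag{24}$$
A nonzero *interacting* density of states at the Fermi level thus forces the transverse staggered susceptibility to diverge at least logarithmically as $T\to0$.

In summary, the symmetric PAM on the infinite-dimensional Bethe lattice has no metallic ground state and no magnetization jump, for any $U>0$ and any field. Its ordered states are gapped. When the field couples only to the f-electrons, the ground state is a transverse antiferromagnetic insulator for all $h>2V^2/W$.

---

[1] K. Sugiyama, F. Iga, M. Kasaya, T. Kasuya and M. Date, J. Phys. Soc. Jpn. **57**, 3946 (1988).

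[2] T. Saso and M. Itoh, Phys. Rev. B **53**, 6877 (1996).

[3] T. Saso, cond-mat/9612191.

[4] D. Parihari, N. S. Vidhyadhiraja and D. E. Logan, arXiv:0806.1581.

[5] K. S. D. Beach, P. A. Lee and P. Monthoux, Phys. Rev. Lett. **92**, 026401 (2004).

[6] I. Milat, F. Assaad and M. Sigrist, Eur. Phys. J. B **38**, 571 (2004).

[7] T. Ohashi, A. Koga, S. Suga and N. Kawakami, cond-mat/0407142.

[8] P. Kopietz, cond-mat/9305005.

[9] É. Cancès, A. Kirsch and S. Perrin-Roussel, arXiv:2406.03384.

[10] T. Grover, arXiv:2612.19847; A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[11] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.

[12] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[13] D. Weingarten, Phys. Rev. Lett. **51**, 1830 (1983); C. Vafa and E. Witten, Nucl. Phys. B **234**, 173 (1984).

[14] P. Brändén, Adv. Math. **216**, 302 (2007).

[15] B. Russo and H. A. Dye, Duke Math. J. **33**, 413 (1966).

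[16] R. Froese, D. Hasler and W. Spitzer, Commun. Math. Phys. **269**, 239 (2007); J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. **2007**, rnm086; O. Ajanki, L. Erdős and T. Krüger, Commun. Pure Appl. Math. **70**, 1672 (2017). The last work also uses the noninteracting analogue of the bound $\|K\|\le1$.

[17] W. Metzner and D. Vollhardt, Phys. Rev. Lett. **62**, 324 (1989); A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[18] W. Rogosinski, Math. Z. **35**, 93 (1932).
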